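# An exact feasibility condition for power sharing in DC microgrids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a DC microgrid with constant impedance, constant current and constant power loads can share power in arbitrary ratios. With the weighted geometric mean of the source voltages held at a set point, an equilibrium respecting given lower voltage limits exists for all ratios if and only if each source can supply all the loads on its own. The test consists of one convex program per source and applies to any topology. Above the resulting critical voltage, the power consensus algorithm has an asymptotically stable equilibrium. If the sources cannot absorb power, it converges from every initial condition with the prescribed mean and never violates the limits. For any realistic limits the equilibrium is unique, and it remains exponentially stable with inductive lines under an explicit condition on the load capacitors. In contrast, deciding feasibility for one prescribed vector of ratios is strongly NP-hard.

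## 1 Introduction

The sources of a DC microgrid are expected to divide the demand in prescribed ratios while keeping the voltages acceptable. These ratios change with the weather, the state of the batteries and the units in service. With constant power loads, the required steady state may fail to exist, and then no controller can reach it.

In this paper we find the exact condition under which this steady state exists for all ratios. We also show that a known distributed controller stabilizes it up to that limit.

### 1.1 Literature review

De Persis, Weitenberg and Dörfler [1] introduced a power consensus algorithm that preserves a weighted geometric mean of the source voltages. They assume that an equilibrium exists and, for constant power loads, prove local convergence under a definiteness condition at that equilibrium. They leave open the solvability of the resulting power flow equations, voltage regulation, and inductive lines.

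For *fixed source voltages*, solvability is well understood. Sufficient conditions appear in [2,3], and complete characterizations in [4,5]. The paper [6] gives topology-independent conditions, including a capacitor sizing rule for inductive lines. These results do not cover power sharing, where the source voltages are unknowns.

Current sharing with average voltage regulation is studied in [7,8,10]. The closest existence result is that of Nahata and Ferrari-Trecate [8]. It is a sufficient condition for given current ratios, and the accompanying stability theorem requires the impedance part of each load to dominate its constant power part. The power sharing scheme of [9] assumes that an equilibrium exists. For AC networks, feasibility is known to be strongly NP-hard [11].

### 1.2 Main contribution

Let $\gamma^*$ be the least voltage at which every source, acting alone, can supply the loads within the lower voltage limits. Let $\gamma$ be the set point for the geometric mean. We prove the following.

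- Power sharing is feasible for all ratios if and only if $\gamma\ge\gamma^*$. For $\gamma>\gamma^*$ the algorithm of [1] has a stable equilibrium, and with unidirectional sources it converges globally without voltage collapse (Theorem 1).
- If the limits exceed $\gamma^*/2$, the equilibrium respecting them is unique. It is locally exponentially stable for all communication graphs and gains, also with inductive lines and suitably sized load capacitors (Theorem 2).
- Feasibility for a single vector of ratios is strongly NP-hard, even with limits arbitrarily close to the set point (Theorem 3).

We borrow the energy function from [1], the construction of a greatest load flow from the monotone approach of [4,5], and the treatment of inductances from [6,12]. The new step is to compare a power sharing state with all the single-source load flows at once. This controls the Jacobian on the level set of the mean, even where the Jacobian is indefinite.

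### 1.3 Paper organization

Sections 2 and 3 describe the network and the controller. Section 4 proves the main results. Section 5 treats prescribed ratios, Section 6 gives an example, and Section 7 concludes.

### 1.4 Notation

We write $[v]$ for the diagonal matrix built from $v$, $\mathbf 1$ for the vector of ones, and $e_k$ for a unit vector. Vector inequalities are entrywise, and $\succ$ refers to definiteness. The matrix $A_{-k}$ is $A$ with row and column $k$ deleted. We use the following consequences of the Perron–Frobenius theorem [13].

**(M)** Let $A$ be symmetric and irreducible with nonpositive off-diagonal entries. Its least eigenvalue is simple and has a positive eigenvector. If $x\ge0$ and $0\ne Ax\ge0$, then $A\succ0$. If $A\succ0$, then $A^{-1}$ has positive entries.

## 2 DC resistive microgrid

The grid is a connected graph with incidence matrix $B$, positive diagonal conductance matrix $\Gamma$ and Laplacian $Y=B\Gamma B^T$. Its $n$ buses comprise $n_s\ge2$ sources (subscript $s$) and the loads (subscript $l$). At voltage $v>0$, bus $i$ draws the "ZIP" current
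$$f_i(v)=y_iv+a_i+d_i/v,\qquad y_i,a_i,d_i\ge0 .$$
The coefficients vanish at the sources and do not all vanish at the loads. For $V\in\mathbb R^n_{>0}$ define
$$\mathcal I(V)=YV+f(V),\qquad J(V)=\frac{\partial \mathcal I}{\partial V}=Y+[y]-[V]^{-2}[d].$$
The load equations are $\mathcal I_l(V)=0$. Source $i$ injects the current $\mathcal I_i(V)$ and the power $P_i=V_i\mathcal I_i(V)$.

For $U,V>0$ the following hold.

- **(P1)** $\mathcal I_i(V)$ is nonincreasing in $V_j$ for $j\ne i$.
- **(P2)** $\mathcal I(U)\ge\mathcal I(V)+J(V)(U-V)$, by convexity.
- **(P3)** $\mathcal I(tU)\le t\,\mathcal I(U)$ for $t\ge1$.
- **(P4)** $U$ attains its maximum at some bus with $\mathcal I_i(U)>0$.

To see (P4), note that $(YU)_i\ge0$ and $f_i\ge0$ at a maximizing bus. If $\mathcal I_i(U)\le0$ at all such buses, their neighbours are maximizing too. Then $U$ is constant and $f(U)=0$, which is impossible.

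We fix lower voltage limits $\underline V\in\mathbb R^n_{>0}$ and call $V$ *admissible* if $V\ge\underline V$.

## 3 Power consensus controllers

A vector of *ratios* is a vector $c\in\mathbb R^{n_s}_{>0}$ with $\mathbf 1^Tc=1$. Put $C=[c]$. Let $L$ be any symmetric positive semidefinite matrix with kernel spanned by $\mathbf 1$, such as the weighted Laplacian of a connected communication graph.

*Controllers.* The closed loop of [1] is
$$C\dot V_s=-[V_s]LC^{-1}P,\qquad \mathcal I_l(V)=0. \tag{1}$$
Its source voltages stay in a set
$$\Sigma(c,\gamma)=\Big\{E\in\mathbb R^{n_s}_{>0}:\ \prod\nolimits_iE_i^{c_i}=\gamma\Big\},$$
and stability is always understood relative to this set. The equilibria form the set $\mathcal E(c,\gamma)$ of all $V>0$ such that, for some scalar $p$,
$$\mathcal I_l(V)=0,\qquad P=pc,\qquad V_s\in\Sigma(c,\gamma). \tag{2}$$
Necessarily $p=V^TYV+V^Tf(V)>0$.

*Unidirectional sources.* System (1) cannot converge globally in general, because the load equations may have no solution at some points of $\Sigma(c,\gamma)$. We therefore also run the same algorithm on sources that cannot absorb power, such as converters behind blocking diodes. The controller state is then a voltage reference $E$:
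$$C\dot E=-[E]LC^{-1}P, \tag{3}$$
$$\mathcal I_l(V)=0,\qquad V_s\ge E,\qquad \mathcal I_s(V)\ge0,\qquad [V_s-E]\,\mathcal I_s(V)=0. \tag{4}$$
As usual, the network is taken to operate at the greatest positive solution of its algebraic equations, denoted $V=\Psi(E)$. While all sources deliver current, $V_s=E$ and (3), (4) reduce to (1).

**Remark 1 (Voltage regulation).** The set point can be imposed without any initialization, by adapting a device used for current sharing in [7,8]. For a communication Laplacian $L_c$, let
$$E_i=\gamma\exp\big((L_c\theta)_i/c_i\big),\qquad \dot\theta=-L_cC^{-1}P .$$
Then $E\in\Sigma(c,\gamma)$ for every $\theta$, and (3) holds with $L=L_c^2$.

## 4 Power sharing with ZIP loads

### 4.1 The critical voltage

For each source $k$ define
$$\gamma_k=\min\{U_k:\ U\ge\underline V,\ \ \mathcal I_i(U)\le0\ \text{ for all } i\ne k\},\qquad \gamma^*=\max_k\gamma_k. \tag{5}$$
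Each minimization is a second-order cone program. It involves neither $c$ nor $L$.

To see that it is feasible, put $A=Y+[y]$, so that $A_{-k}\succ0$. Apply (M) to each component of the graph with $k$ removed. For small $\epsilon>0$, the vector $\chi^k$ defined by $\chi^k_k=1$ and $(A\chi^k)_i=-\epsilon$, $i\ne k$, is then positive. Its large multiples are feasible. By (P4), every feasible $U$ satisfies $U\le U_k\mathbf 1$, so the minimum is attained.

Scaling the minimizers by means of (P3), we fix vectors $U^k$ such that
$$U^k_k=\gamma^*,\qquad \underline V\le U^k\le\gamma^*\mathbf 1,\qquad \mathcal I_i(U^k)\le0\quad(i\ne k). \tag{6}$$

The first lemma will show that the threshold $\gamma^*$ cannot be lowered.

**Lemma 1 (Extreme ratios).** *Let $c^m\to e_k$ and $V^m\in\mathcal E(c^m,\gamma)$. A subsequence of $V^m$ converges to some $U\ge0$ with $U_k=\gamma$, with $U_i>0$ whenever $d_i>0$, and with $\mathcal I_i(U)=0$ for all $i\neq k$. Here $d_i/U_i$ is read as $0$ if $d_i=0$.*

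**Proof.** Drop the index $m$ and assume $c_k\ge1/2$. At a source, $\mathcal I_i\le Y_{ii}V_i$, so
$$c_ip\le Y_{ii}V_i^2,\qquad \mathcal I_i^2\le Y_{ii}c_ip. \tag{7}$$
Hence $V^TYV\le p\le2Y_{kk}V_k^2$. Since the graph is connected, $\max V\le bV_k$ for a constant $b$.

Also $p\ge p_0$ for a constant $p_0>0$. Indeed $\max V\ge\gamma$, so $V^TYV$ is bounded away from zero if $\min V\le\gamma/2$, and $V^Tf(V)$ is bounded away from zero otherwise. The constraint on the mean now gives
$$c_k\ln V_k+\sum_{i\ne k}\frac{c_i}{2}\ln\frac{c_ip_0}{Y_{ii}}\ \le\ \ln\gamma\ \le\ \ln V_k+(1-c_k)\ln b ,$$
where the sum runs over the sources. Thus $V_k\to\gamma$, and $V$ and $p$ are bounded. By (7), the currents of the other sources tend to zero. At a load, $f_i(V_i)=-(YV)_i$ is bounded, so $V_i$ stays away from zero if $d_i>0$. Any convergent subsequence has the stated properties. ∎

### 4.2 The high-voltage load flow

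**Lemma 2 (Regularity).** *If $\mathcal I(V)\ge0$, $V\ge U^k$ and $V_k>\gamma^*$, then $J_{-k}(V)\succ0$.*

**Proof.** Let $\delta=V-U^k\ge0$. By (P2), $(J(V)\delta)_i\ge\mathcal I_i(V)-\mathcal I_i(U^k)\ge0$ for $i\ne k$. On each component $K$ of the graph with $k$ removed, this gives $J_{KK}\delta_K\ge-Y_{Kk}\delta_k$. The right side is nonnegative and nonzero, so (M) applies. ∎

**Lemma 3 (Greatest solution).** *If $\max E\ge\gamma^*$, then (4) has a greatest positive solution $\Psi(E)$. It is nondecreasing in $E$, and*
$$\frac{E_k}{\gamma^*}\,U^k\le\Psi(E)\le(\max E)\mathbf 1\qquad\text{whenever } E_k\ge\gamma^*. \tag{8}$$
*The map $\Psi$ is locally Lipschitz on $\{\max E>\gamma^*\}$.*

**Proof.** *Existence.* Let $\mathcal S(E)$ be the set of $U>0$ such that, at every bus $i$, either $\mathcal I_i(U)\le0$, or $i$ is a source and $U_i\le E_i$. This set contains $(E_k/\gamma^*)U^k$ by (P3). It is bounded by $(\max E)\mathbf 1$ by (P4), and it is closed under entrywise maxima by (P1). Its part above $(E_k/\gamma^*)U^k$ is compact. A maximizer $V$ of $\mathbf 1^TU$ on that part is therefore the greatest element of $\mathcal S(E)$.

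If $\mathcal I_i(V)<0$ at some bus, or $V_i<E_i$ at some source, then by (P1) we could raise $V_i$ slightly and stay in $\mathcal S(E)$. Hence $\mathcal I(V)\ge0$ and $V_s\ge E$. Together with $V\in\mathcal S(E)$, this is (4). Every positive solution of (4) lies in $\mathcal S(E)$, so $V$ is the greatest one. Monotonicity holds because $\mathcal S(E)$ grows with $E$.

*Lipschitz continuity.* Take $E,E'$ in a small cube around a point with $\max E>\gamma^*$. By comparing both with their entrywise minimum, we may assume $E\le E'$. Put
$$V=\Psi(E),\qquad V'=\Psi(E'),\qquad \delta=V'-V\ge0 .$$
Let $T$ be the set of sources with $V_i'=E_i'$, and let $S$ consist of all other buses. On $T$ we have $\delta_i\le E_i'-E_i$. On $S$, (P2) gives
$$(J(V)\delta)_i\le\mathcal I_i(V')-\mathcal I_i(V)\le0 .$$

By (8), $T$ contains a maximizer $k$ of $E'$. If the cube is small, there are constants $\epsilon,r>0$ such that $V$ lies in the compact set
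$$\{U^k\le V\le r\mathbf 1,\quad V_k\ge\gamma^*+\epsilon,\quad \mathcal I(V)\ge0\}.$$
On this set the eigenvalues of $J_{-k}$ are at least some $\lambda>0$, by Lemma 2. Therefore
$$\lambda|\delta_S|^2\le\delta_S^TJ_{SS}\delta_S\le-\delta_S^TY_{ST}\delta_T\le\|Y\|\,|\delta_S|\,|E'-E|. \qquad ∎$$

Call $V\in\mathcal E(c,\gamma)$ a *high-voltage equilibrium* if $J_{-k}(V)\succ0$ for every source $k$ of highest voltage. At an equilibrium we write
$$I=\mathcal I(V),\qquad H=J(V)+[V]^{-1}[I].$$
The vector $I$ is positive at the sources and zero at the loads.

**Lemma 4 (High-voltage equilibria).** *Let $\gamma>\gamma^*$. An equilibrium $V\in\mathcal E(c,\gamma)$ is high-voltage if and only if $V=\Psi(V_s)$. Such equilibria are admissible, and there are finitely many.*

**Proof.** *Characterization.* Let $k$ be a source of highest voltage, so $V_k\ge\gamma>\gamma^*$. If $V=\Psi(V_s)$, then $V\ge U^k\ge\underline V$ by (8), and Lemma 2 applies.

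Conversely, suppose $J_{-k}(V)\succ0$. Put $V'=\Psi(V_s)$ and $\delta=V'-V\ge0$. By (8), $\delta_k=0$. Wherever $\delta_i>0$ we have $\mathcal I_i(V')=0$, so (P2) gives $(J(V)\delta)_i\le0$. Thus $\delta^TJ(V)\delta\le0$, and $\delta=0$.

*Local structure.* Write the first two equations of (2) as $\mathcal I(V)=p[V]^{-1}c$, extending $c$ by zero. At a high-voltage equilibrium their linearization is $H\xi=\pi I$, where $\xi$ is the variation of $V$ and $\pi$ that of $\ln p$.

Suppose $\xi_k=0$. Since $H_{-k}\succ0$ has a nonnegative inverse, the rows other than $k$ give $\xi=\pi\eta$ with $\eta\ge0$ and $\eta_k=0$. Row $k$ then forces $\pi=0$, because $(H\eta)_k\le0<I_k$. By the analytic implicit function theorem, the nearby solutions form an analytic arc parametrized by $V_k$. Near the given point they are high-voltage, since that condition is open.

*Finiteness.* The high-voltage equilibria in $\mathcal E(c,\gamma)$ form a bounded set, by $V\ge\underline V$, the constraint on the mean, and (8). This set is closed because $\Psi$ is continuous. If it is infinite, its set $Z$ of accumulation points is nonempty and compact.

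Choose $V\in Z$ maximizing $\max V_s$. Along the arc through $V$, the geometric mean is analytic and equals $\gamma$ at points accumulating at $V$. It is therefore constant. So a neighbourhood of $V$ in the arc lies in $Z$, and it contains points with larger $V_k$. This is a contradiction. ∎

### 4.3 Existence of equilibria and convergence of solutions

**Theorem 1 (Main result).**

*(i) The set $\mathcal E(c,\gamma)$ contains an admissible point for every vector of ratios $c$ if and only if $\gamma\ge\gamma^*$.*

*Now let $\gamma>\gamma^*$, and let $c$ and $L$ be arbitrary.*

*(ii) Every solution of (3), (4) with $E(0)\in\Sigma(c,\gamma)$ exists for all $t\ge0$, satisfies $V(t)\ge\underline V$ at all times, and converges to a high-voltage equilibrium in $\mathcal E(c,\gamma)$.*

*(iii) At least one high-voltage equilibrium in $\mathcal E(c,\gamma)$ is asymptotically stable, both for (3), (4) and for (1).*

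**Remark 2 (Meaning of the condition).** The inequality $\gamma\ge\gamma^*$ holds exactly when each source $k$, held at voltage $\gamma$ with the other sources idle, supports an admissible load flow. Such a load flow is feasible in (5). Conversely, Lemma 3 produces one from $E_k=\gamma$ and $E_i<\underline V_i$, $i\ne k$. Reducing a load coefficient cannot increase $\gamma^*$, so one test at peak demand covers all lighter demands.

**Proof.** *Necessity in (i).* Apply Lemma 1 to admissible equilibria. The limit is feasible in (5), so $\gamma\ge\gamma_k$ for every $k$.

*Existence and boundedness of solutions.* Let $\gamma>\gamma^*$. On the invariant set $\Sigma=\Sigma(c,\gamma)$ we have $\max E\ge\gamma$. By Lemma 3, equation (3) is a locally Lipschitz ODE on all of $\Sigma$, and
$$V=\Psi(E)\ge\frac{\max E}{\gamma^*}\,\underline V\ge\underline V. \tag{9}$$
Define $W(E)=F(\Psi(E))$, where
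$$F(V)=\tfrac12V^TYV+\sum_i\big(\tfrac12y_iV_i^2+a_iV_i+d_i\ln V_i\big),\qquad \nabla F=\mathcal I .$$
For $V_s\in\Sigma$, the function $F$ differs by a constant from the Lyapunov function of [1]. Each term of the sum is nondecreasing in $V_i$, and at least one is unbounded above. By (9), $W\to\infty$ as $\max E\to\infty$. Hence $W$ has compact sublevel sets in $\Sigma$.

Along a solution, $V(t)$ is locally Lipschitz. If $\mathcal I_i\ne0$ at some instant, then $i$ is a source and $V_i=E_i$ at all nearby times. Thus, almost everywhere,
$$\dot W=\mathcal I_s^T\dot E=P^T[E]^{-1}\dot E=-P^TC^{-1}LC^{-1}P\le0. \tag{10}$$
Solutions therefore stay in compact subsets of $\Sigma$ and exist for all $t\ge0$.

*Convergence.* The right side of (10) is continuous. By LaSalle's principle, $LC^{-1}P=0$ on the limit set. There $P=pc$ with $p=V^TYV+V^Tf(V)>0$. All sources deliver current, so $V_s=E$ and $V$ is a high-voltage equilibrium. The limit set is nonempty and connected, and it is finite by Lemma 4. This proves (ii).

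*Stability.* The function $W$ attains its minimum on $\Sigma$. By (10), every minimizer is an equilibrium. Since equilibria are isolated, a minimizer is a strict local minimum, and $W$ decreases strictly along all other nearby solutions. It is therefore asymptotically stable. Near it all sources deliver current, and the load block $J_{ll}$ is positive definite. So (1) is locally the same ODE as (3), (4), which proves (iii).

*Sufficiency in (i).* For $\gamma>\gamma^*$ use (ii). As $\gamma\downarrow\gamma^*$ with $c$ fixed, these equilibria remain admissible and bounded. A limit point solves (2) for $\gamma=\gamma^*$. ∎

The limits can also be removed altogether.

**Corollary 1 (Solvability without voltage limits).** *Let $\gamma^{\circ}$ be the infimum of $\gamma^*$ over all $\underline V>0$. If $\gamma>\gamma^{\circ}$, then (2) has a positive solution for all ratios. If $\gamma<\gamma^{\circ}$, there are ratios for which it has none.*

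**Proof.** The first claim follows from Theorem 1. Suppose that (2) is solvable for all ratios. For each $k$, take $U$ from Lemma 1. For $t>0$, the vector $U+t\chi^k$ is positive and satisfies $\mathcal I_i\le0$ for $i\ne k$. Taking $\underline V$ below these finitely many vectors gives $\gamma^{\circ}\le\gamma+t$. Now let $t\to0$. ∎

### 4.4 Uniqueness and inductive lines

Stronger conclusions hold under the condition
$$\underline V_i\ge\gamma^*/3\quad\text{at every source}. \tag{11}$$
For $\gamma>\gamma^*$, it is enough that the limits are at least a third of the set point.

The variations $\xi$ that preserve the geometric mean to first order are those with $I^T\xi=0$. The next lemma is the key step.

**Lemma 5 (Constrained definiteness).** *Assume $\gamma>\gamma^*$ and (11), and let $V$ be a high-voltage equilibrium. Then $\xi^TJ(V)\xi>0$ for every $\xi\ne0$ with $I^T\xi=0$.*

**Proof.** Write $J=J(V)$. If $J\succeq0$, then by (M) its kernel is trivial or spanned by a positive vector, and the claim follows. Assume that $J$ has a negative eigenvalue.

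Call a source $k$ *high* if $V_k>\gamma^*$, and *low* otherwise. High sources exist. For each of them, (8) and Lemma 2 give $J_{-k}\succ0$. The Schur complement $-\sigma_k$ of $J_{-k}$ in $J$ is then negative. So $J$ is invertible and has exactly one negative eigenvalue. Put $M=-J^{-1}$.

The vector $\phi$ with $\phi_k=1$ and $(J\phi)_i=0$ for $i\ne k$ is positive by (M), and $J\phi=-\sigma_ke_k$. Hence $Me_k>0$ for every high source $k$.

*Step 1: $M$ is positive on a cone.* Let $X$ be the set of nonzero $\rho\ge0$ that are supported on the sources and satisfy $\rho^T(V-\gamma^*\mathbf 1)\ge0$. It is convex and contains $e_k$ for every high source $k$. We claim that
$$M\rho>0\qquad\text{for all }\rho\in X. \tag{12}$$

Otherwise, moving along a segment in $X$ that starts at such an $e_k$, we reach a $\rho$ for which $\mu=M\rho$ is nonnegative and has a zero entry. If $\mu_i=0$ at a load, then $(J\mu)_i=0$ forces $\mu$ to vanish at all neighbours of $i$. By connectedness, $\mu_j=0$ at some source $j$. Moreover $\mu_s\ne0$, since otherwise $J_{ll}\succ0$ would give $\mu=0$. So $\mu^TI>0$.

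Now compare $V$ with the vector $U^j$ of that source. By (6) and (P2),
$$0\ \ge\ \mu^T\mathcal I(U^j)\ \ge\ \mu^TI+\rho^T(V-U^j)\ \ge\ \mu^TI+\rho^T(V-\gamma^*\mathbf 1)\ >\ 0 .$$
This contradiction proves (12).

*Step 2: a consequence of the geometric mean.* We show that
$$\sum_{\rm low}I_i(\gamma^*-V_i)\le2\sum_{\rm high}I_i(V_i-\gamma^*). \tag{13}$$
We may assume that low sources exist. At the sources put $x_i=\ln(V_i/\gamma^*)$, and let $x_+=\max x_i$ and $x_-=-\min x_i$. By (9) and (11), $x_++x_-\le\ln3$.

The function $h(x)=\int_0^1e^{tx}dt$ is increasing and log-convex. We have
$$I_i(V_i-\gamma^*)=P_ix_ih(-x_i),\qquad \sum_iP_ix_i=p\ln(\gamma/\gamma^*)>0 .$$
Therefore
$$\sum_{\rm low}I_i(\gamma^*-V_i)\le h(x_-)\sum_{\rm high}P_ix_i\le\frac{h(x_-)}{h(-x_+)}\sum_{\rm high}I_i(V_i-\gamma^*).$$
By log-convexity, the ratio is at most $h(x_++x_-)/h(0)\le2/\ln3<2$. This proves (13).

*Step 3: conclusion.* Split $I=I^++I^-$ into its parts on the high and the low sources. Then $I^+\in X$, and $I^++\frac12I^-\in X$ by (13). Hence (12) gives
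$$I^TMI=(I^+)^TMI^++2(I^-)^TM\big(I^++\tfrac12I^-\big)>0 .$$
Thus $\zeta=MI$ satisfies $\zeta^TJ\zeta<0$. Its $J$-orthogonal complement is $\{\xi:I^T\xi=0\}$. Since $J$ is invertible with one negative eigenvalue, it is positive definite on this complement. ∎

To include line dynamics, give each line $e$ a time constant $\tau_e>0$ (inductance over resistance) and each load bus a capacitance $\kappa_i>0$. With line currents $\iota$, system (1) becomes
$$[\tau]\dot\iota=-\iota+\Gamma B^TV,\qquad [\kappa]\dot V_l=-B_l\iota-f_l(V_l),\qquad C\dot V_s=-[V_s]LC^{-1}[V_s]B_s\iota. \tag{14}$$
The equilibrium voltages are unchanged. Let $\bar\tau=\max_e\tau_e$.

**Theorem 2 (Unique stable equilibrium).** *Assume $\gamma>\gamma^*$ and (11). For every $c$, the set $\mathcal E(c,\gamma)$ contains exactly one high-voltage equilibrium. For every $L$, this equilibrium is*

*(i) globally asymptotically stable on $\Sigma(c,\gamma)$ for (3), (4);*

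*(ii) locally exponentially stable for (1), and also for (14) provided that $\kappa_i>\bar\tau d_i/\underline V_i^2$ at every load.*

*If $\underline V>\frac12\gamma^*\mathbf 1$, it is the only admissible solution of (2).*

**Remark 3 (Comparison with earlier conditions).** The hypothesis of the main theorem of [1] is $H\succ0$. It never holds when all loads have constant power, because in that case
$$\mathbf 1^TH\mathbf 1=\sum_i\frac{(YV)_i}{V_i}=-\sum_{e=\{i,j\}}\Gamma_{ee}\frac{(V_i-V_j)^2}{V_iV_j}<0 .$$
Theorems 1 and 2 cover this case. The capacitance condition is the one found in [6] without power sharing, so the same capacitors suffice for every consensus gain.

**Proof.** *Exponential stability.* Let $V$ be any high-voltage equilibrium, and put $Q=C^{-1}[V_s]L[V_s]C^{-1}\succeq0$. The range of $Q$ is $\{\xi_s:I_s^T\xi_s=0\}$, which is the tangent space of $\Sigma$.

Suppose that the linearization of (14), restricted to this tangent space, has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$. Let $\xi$ and $\eta$ be the voltage and current parts of an eigenvector. Then
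$$\eta=[\mathbf 1+\lambda\tau]^{-1}\Gamma B^T\xi,\qquad \lambda[\kappa]\xi_l=-B_l\eta-[f_l']\xi_l,\qquad \lambda\xi_s=-Q\big(B_s\eta+[V_s]^{-1}[I_s]\xi_s\big).$$
In particular $\xi\neq0$. Multiply the second equation by $\xi_l^*$ and the third by $\xi_s^*Q^\dagger$, where $Q^\dagger$ is the pseudoinverse, and add. The result is
$$\lambda m+b+\sum_e\frac{w_e}{1+\lambda\tau_e}=0, \tag{15}$$
where
$$m=\xi_s^*Q^\dagger\xi_s+\xi_l^*[\kappa]\xi_l>0,\qquad b=\xi^*(H-Y)\xi,\qquad w_e=\Gamma_{ee}|(B^T\xi)_e|^2 .$$

By Lemma 5, $b+\sum_ew_e=\xi^*H\xi\ge\xi^*J\xi>0$, so $\lambda\ne0$. The capacitance condition gives $\kappa_i+\bar\tau f_i'(V_i)>0$, so $m+\bar\tau b>0$. Multiplying (15) by $\bar\tau+1/\lambda$ yields
$$(m+\bar\tau b)+\bar\tau m\lambda+\frac{\xi^*H\xi}{\lambda}+\sum_e\frac{(\bar\tau-\tau_e)w_e}{1+\lambda\tau_e}=0 .$$
The left side has positive real part, a contradiction.

For (1), the load voltages can be eliminated because $J_{ll}\succ0$. The same calculation with $\tau=0$ and $\kappa=0$ gives $\lambda m+\xi^*H\xi=0$, so every eigenvalue is negative.

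*Uniqueness and global stability.* Every equilibrium of (3), (4) in $\Sigma$ is thus asymptotically stable and has an open basin of attraction. These basins are disjoint, and they cover $\Sigma$ by Theorem 1. Since $\Sigma$ is connected, there is exactly one.

*Other admissible solutions.* Let $\underline V>\frac12\gamma^*\mathbf 1$. Let $V\in\mathcal E(c,\gamma)$ be admissible and let $k$ be a source of highest voltage. By Lemma 2, it suffices to show that $V\ge U:=U^k$. Put
$$\delta=\max(U-V,0),\qquad w=\gamma^*\mathbf 1-U,\qquad A=Y+[y].$$
Then $\delta_k=0$ and $0\le w<V$.

For $i\ne k$, (6) gives $(Aw)_i\ge d_i/U_i$. For every $i$ we also have $(A\delta)_i\le d_i\delta_i/(U_iV_i)$. This is clear where $\delta_i=0$. Elsewhere it follows from $(A\delta)_i\le(A(U-V))_i$ and $\mathcal I_i(U)\le0\le\mathcal I_i(V)$. Hence
$$\sum_i\frac{d_i\delta_i}{U_i}\le w^TA\delta\le\sum_i\frac{w_i}{V_i}\,\frac{d_i\delta_i}{U_i}.$$
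This forces $d_i\delta_i=0$ for all $i$. So $A\delta\le0$ and $\delta^TA\delta\le0$. Since $A_{-k}\succ0$, we get $\delta=0$. ∎

**Remark 4 (Current sharing).** Theorems 1 and 2 also hold, with the same $\gamma^*$ and without (11), for the objectives $\mathcal I_s=pc$, $c^TV_s=\gamma$ and the controller $C\dot E=-LC^{-1}\mathcal I_s$. The proofs change in four places.

1. The set $\Sigma$ is now the hyperplane $c^TE=\gamma$. Lemma 3 does not use positivity of $E$, and (10) holds with $\mathcal I_s$ in place of $P$ in its last expression.
2. In Lemma 1, $V_k\le2\gamma$ and $V^TYV\le p\gamma\le2\gamma Y_{kk}V_k$. So $V$ and $p$ are bounded, $V_k\to\gamma$, and the other source currents tend to zero.
3. The matrices $H$ and $Q$ become $J$ and $C^{-1}LC^{-1}$.
4. Inequality (13) follows directly from $I^T(V-\gamma^*\mathbf 1)=p(\gamma-\gamma^*)>0$.

## 5 The case of prescribed ratios

When $\gamma<\gamma^*$, some ratios may remain feasible. Unless P = NP, no polynomial-time test identifies them exactly.

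**Theorem 3 (Hardness).** *Fix a rational $\beta\in(\frac12,1)$, and let $\gamma=1$ and $\underline V=\beta\mathbf 1$. Given a network with only constant power loads and a vector of ratios, all with rational data, it is strongly NP-hard to decide whether (2) has an admissible solution.*

**Proof.** We reduce from the NP-complete problem [14] of deciding whether a graph on $N$ vertices has an independent set of size $K$, where $1\le K\le N$. We may assume that $N$ is large. Implied constants depend only on $\beta$.

*A two-state element.* Fix rationals $\beta<z_0<z_1<1$, and put $d=z_1(1-z_1)$ and $q=1-z_1$. Since $d<\beta^2$, the map $z\mapsto z+d/z$ is increasing and convex on $[\beta,\infty)$. It sends $z_1$ to $1$ and $z_0$ to some $\alpha\in(\beta+d/\beta,1)$. Let $\zeta$ be its concave inverse.

A source at voltage $v$ that feeds an admissible load of power $d$ through a unit conductance supplies $d+d^2/\zeta(v)^2$ to that line. Define
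$$\psi(v)=gv(v-1)+d+\frac{d^2}{\zeta(v)^2}-q,\qquad g=\frac{d^2(z_0^{-2}-z_1^{-2})}{\alpha(1-\alpha)}>0 .$$
The function $\psi(v)-g(v-\alpha)(v-1)$ is convex and vanishes at $\alpha$ and $1$. Hence $\psi$ has the sign of $(v-\alpha)(v-1)$, and
$$|\psi(v)|\ge g\,|v-\alpha|\,|v-1|. \tag{16}$$

*The network.* Put $\epsilon=N^{-3}$, $\theta=(3\alpha+1)/4$ and $G=q/(\epsilon(1-\beta))$. Choose a multiple $u_0$ of $\epsilon^2$ with
$$K-\tfrac34\le\frac{\ln u_0}{\epsilon\ln(1/\alpha)}\le K-\tfrac14 .$$
The network has three kinds of elements.

- A hub source $0$, whose voltage we call $u$, feeds a load of power $G\beta(u_0-\beta)$ through conductance $G$.
- Each vertex $j$ is a source with $c_j=\epsilon c_0$. It is joined to the hub by conductance $g$, and to its own load of power $d$ by conductance $1$.
- Each edge $\{i,j\}$ is a load of power $2\epsilon\beta(\theta-\beta)$, joined to both $i$ and $j$ by conductance $\epsilon$.

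The construction takes polynomial time, and all numerators and denominators are polynomially bounded in $N$.

The voltage $z$ of the hub load and that of an edge load satisfy, respectively,
$$u=z+\beta(u_0-\beta)/z,\qquad \tfrac12(V_i+V_j)=z+\beta(\theta-\beta)/z .$$
On $[\beta,\infty)$, both right sides have slopes bounded below by a positive constant. So admissible load voltages exist exactly when
$$u\ge u_0,\qquad V_j\ge\beta+d/\beta\ \text{ for all vertices},\qquad \tfrac12(V_i+V_j)\ge\theta\ \text{ for all edges}. \tag{17}$$
They are then unique and continuous in the source voltages. The remaining equations are
$$\ln u=-\epsilon\sum_j\ln V_j,\qquad P_j=\epsilon P_0 .$$

Under (17), the first of these gives $u=1+O(N^{-2})$, so the hub load has voltage $\beta+O(N^{-2})$. If also all $V_j=O(1)$, then $\epsilon P_0=q+O(N^{-2})$, and the edge loads contribute $O(N^{-2})$ to $P_j$. Thus
$$P_j-\epsilon P_0=\psi(V_j)+O(N^{-2}). \tag{18}$$

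*From an equilibrium to an independent set.* At the vertex of highest voltage,
$$gV_j(V_j-u)\le P_j=\epsilon P_0\le\epsilon(G+Ng)u^2=O(1).$$
So all $V_j=O(1)$. By (16) and (18), each $V_j$ is within $O(N^{-2})$ of $\alpha$ or of $1$. Let $m$ be the number of vertices near $\alpha$. They are independent by (17), since $\theta>\alpha$. Finally,
$$\ln u=\epsilon\big(m\ln(1/\alpha)+O(1/N)\big)\ge\ln u_0$$
gives $m\ge K$.

*From an independent set to an equilibrium.* Put $r_j=\alpha$ on an independent set of size $K$, and $r_j=1$ elsewhere. On the box $|V_j-r_j|\le N^{-3/2}$, define $u$ by the constraint on the mean. Then
$$\ln u=\epsilon\big(K\ln(1/\alpha)+O(N^{-1/2})\big).$$
Since also $\theta<(1+\alpha)/2$, condition (17) holds throughout the box. By (16) and (18), the continuous function $P_j-\epsilon P_0$ has opposite signs on the two faces $V_j=r_j\pm N^{-3/2}$. By the Poincaré–Miranda theorem, $N$ continuous functions with this sign pattern have a common zero in the box. That zero is an admissible equilibrium. ∎

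## 6 Numerical example

Consider the ten-bus network simulated in [1]. Sources 1, 2, 3 form a path and are attached to two, one and four constant power loads of 35 W, respectively. Take every line resistance to be 0.6 Ω and every lower limit to be 40 V.

The network is a tree, so $\gamma_k$ is found by putting the farthest loads at 40 V and adding the voltage drops back to source $k$. This gives
$$\gamma_1\approx45.2\ \text{V},\qquad \gamma_2\approx42.6\ \text{V},\qquad \gamma_3\approx43.1\ \text{V}.$$

At the nominal 48 V, every vector of ratios therefore has exactly one admissible equilibrium, and with unidirectional sources it attracts every solution with that mean. For line time constants up to 100 µs, a capacitance of 2.2 µF per load guarantees its local exponential stability. At any set point below $\gamma_1$, no controller can realize all ratios within the limits.

## 7 Conclusions

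A DC microgrid can share power in all ratios exactly when each of its sources can supply it alone. Above this threshold, the power consensus algorithm stabilizes a power sharing equilibrium for every communication graph and gain.

Several questions remain open. Global convergence was proved for resistive lines and unidirectional sources, while the results for inductive lines and for bidirectional sources are local. We do not know whether (11) is needed for uniqueness. Theorem 3 concerns all admissible equilibria and does not settle the complexity of deciding whether a stable one exists. Converter ratings and line current limits were not modelled.
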